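\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{microtype}
\usepackage{tikz}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\D{\mathcal{D}}
\def\Mod{\operatorname{Mod}}
\def\Sp{\operatorname{Sp}}
\def\SL{\operatorname{SL}}
\def\GL{\operatorname{GL}}
\newcommand{\AFT}{\operatorname{AFT}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Hilbert's tenth problem and homological actions of algebraically finite mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

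\begin{document}

\maketitle

\begin{abstract}
We study the set of matrices in $\Sp(2g,\Z)$ that are induced on the first homology of a closed surface by mapping classes of algebraically finite type, or equivalently by Morse--Smale diffeomorphisms. Koberda and Michalak posed the problem of determining this set. We prove that it is not recursive in any sufficiently large genus. More precisely, for every recursively enumerable set $K\subset\Z$ and every large $g$ there are commuting matrices $A,U\in\Sp(2g,\Z)$, with $U$ unipotent, such that $AU^n$ is induced by an algebraically finite mapping class exactly when $n\in K$. It follows that the least topological entropy of a surface homeomorphism with a prescribed action on homology is not computable.
\end{abstract}

\section{Introduction}

Write $S_g$ for a closed oriented surface of genus $g\geq2$, and
\[
\Psi\colon\Mod(S_g)\longrightarrow\Sp(2g,\Z)
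\]
for the action of its mapping class group on first homology. The map $\Psi$ is onto, and each of its fibres contains pseudo-Anosov elements. It is much less clear which fibres also contain dynamically simple elements. The simplest mapping classes are those of \emph{algebraically finite type} in the sense of Nielsen \cite{Nielsen}, namely those without a pseudo-Anosov component. We denote the set of these classes by $\AFT(S_g)$. They are the classes that contain a homeomorphism of zero topological entropy and, by da Rocha \cite{Rocha}, the classes that contain a Morse--Smale diffeomorphism.

The question of which actions on homology are compatible with Morse--Smale dynamics goes back to Shub and Sullivan \cite{SS}. It is necessary that all eigenvalues be roots of unity. For simply connected manifolds of dimension at least six there is a complete homological answer, which involves ideal classes of cyclotomic fields; see \cite{SS} and Franks--Shub \cite{FS}. For surfaces, the realization of Lefschetz numbers and related invariants has been studied in \cite{GMM,GMMM}. Koberda and Michalak \cite{KM} proved that, for $n\geq3$, the cyclotomic polynomial $\varphi_n$ is the characteristic polynomial of an algebraically finite class exactly when at most two primes divide $n$. Thus the eigenvalue condition is not sufficient on surfaces. Their work addresses the following problem, which they single out as central for Morse--Smale dynamics.

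\begin{problem}[{\cite[Problem 1]{KM}}]\label{problem}
Determine the subset $\Psi(\AFT(S_g))$ of $\Sp(2g,\Z)$.
\end{problem}

We show that in large genus this problem has no effective solution.

\begin{theorem}\label{thm:undecidable}
There is an integer $g_0$ such that, for each fixed $g\geq g_0$, no algorithm decides whether a matrix in $\Sp(2g,\Z)$ belongs to $\Psi(\AFT(S_g))$. The set $\Psi(\AFT(S_g))$ is recursively enumerable, and it is complete under many-one reductions.
\end{theorem}

By contrast, one can decide whether a given mapping class is of algebraically finite type \cite{BH}, and whether two given matrices are conjugate in $\Sp(2g,\Z)$ \cite{GS}. Theorem~\ref{thm:undecidable} follows from a universality statement for cosets of cyclic unipotent subgroups.

\begin{theorem}\label{thm:universal}
Let $K\subset\Z$ be recursively enumerable. For every sufficiently large $g$ there are commuting matrices $A,U\in\Sp(2g,\Z)$ with $(U-I)^2=0$ such that
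\[
K=\{n\in\Z : AU^n\in\Psi(\AFT(S_g))\}.
\]
Moreover, the matrices $AU^n$ are quasi-unipotent and all have the same Jordan form.
\end{theorem}

In particular, all members of this family have the same Lefschetz zeta function. For $A\in\Sp(2g,\Z)$, let $h_{\min}(A)$ be the infimum of the topological entropies of the homeomorphisms of $S_g$ that induce $A$.

\begin{corollary}\label{cor:dynamics}
Fix $g\geq g_0$.
\begin{itemize}
\item[(1)] No algorithm decides whether $A\in\Sp(2g,\Z)$ is induced by a Morse--Smale diffeomorphism.
\item[(2)] There is $\varepsilon>0$ such that no algorithm computes $h_{\min}(A)$ with error less than $\varepsilon$.
\item[(3)] For $A\in\Psi(\AFT(S_g))$, the word length of a shortest algebraically finite class inducing $A$ is not bounded by any recursive function of the size of the entries of $A$.
\end{itemize}
\end{corollary}

The proof is a reduction from Hilbert's tenth problem, in which the unknowns are amounts of twisting along reduction curves. The unipotent part of the homological action is a quadratic form on the homology of the dual graph, and the determinants of this form on the eigenspaces are polynomials in the twists. There are two difficulties. The first is that a matrix can be induced by mapping classes with quite different reduction systems. We construct a family of matrices for which the relevant part of the dual graph, with its cyclic symmetry, can be recovered from integral homology (Theorem~\ref{thm:rigidity}). The second is that the matrix fixes the determinants on \emph{all} eigenspaces. We must therefore make some determinants compute prescribed polynomials while the remaining ones stay constant. This is done by regarding the quotient of the dual graph as an electrical network with resistances of both signs (Proposition~\ref{prop:network}).

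The quadratic form just mentioned is well known in singularity theory; see \cite{Alanis} and the references there. Our rigidity theorem is in the spirit of the Torelli theorem for stable curves \cite{CV}, and it uses the unique decomposition of polarized abelian varieties \cite{CG,Debarre}. The network formalism is classical. The arithmetic inputs are the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Matiyasevich} and Poonen's uniform Diophantine definition of integrality at a finite set of primes \cite{Poonen}. The resulting $g_0$ is enormous, and we make no claim about small genus.

Section~2 collects conventions and quoted results. Section~3 describes the homological action of an algebraically finite class in terms of flows on a tree. Section~4 constructs the model mapping classes and proves their rigidity. Section~5 encodes quadratic polynomials in these models. Theorems~\ref{thm:undecidable} and~\ref{thm:universal} are proved in Section~6, and Corollary~\ref{cor:dynamics} in Section~7.

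\section{Basic notions}

All homeomorphisms preserve orientation. We put $H=H_1(S_g;\Z)$, write $\langle\,,\rangle$ for the intersection form, and use a subscript $\Q$ for extension of scalars. Since $\Psi$ is onto, $\Psi(\AFT(S_g))$ is invariant under conjugation in $\Sp(2g,\Z)$. Determinants of quadratic forms on a given vector space are always computed in one fixed basis.

Suppose that an automorphism of a nodal curve rotates the two branches of a node through $\rho$ and $\rho'$ full turns. Replace the node by an annulus $\R/\Z\times[0,1]$. For any $\sigma$ with
\begin{equation}\label{eq:screw}
\sigma\equiv\rho+\rho'\pmod{\Z},
\end{equation}
the automorphism extends over the annulus by $(\theta,t)\mapsto(\theta+\rho-\sigma t,t)$. We call this a twist by $\sigma$ turns, which fixes the positive direction of twisting. The sign of $\langle\,,\rangle$ is chosen so that the positive Dehn twist $t_c$ acts by $x\mapsto x+\langle x,c\rangle c$.

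We use the following three results.

\begin{theorem}[\cite{CG,Debarre}]\label{thm:ppav}
A principally polarized complex abelian variety is a product of indecomposable principally polarized abelian subvarieties, and the set of these subvarieties is unique. The Jacobian of a compact connected Riemann surface of positive genus is indecomposable.
\end{theorem}

\begin{theorem}[see \cite{Matiyasevich}]\label{thm:dprm}
For every recursively enumerable set $K\subset\Z$ there is an integer polynomial $P(n,y_1,\ldots,y_t)$ such that $n\in K$ if and only if $P(n,y)=0$ for some $y\in\Z^t$.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{Poonen}}]\label{thm:poonen}
There is an integer polynomial $\Phi(\alpha,\beta,y,z)$, where $z$ is a tuple of variables, with the following property. Let $\alpha,\beta\in\Q^\times$ be not both negative, and let $y\in\Q$. Then $\Phi(\alpha,\beta,y,z)=0$ has a rational solution $z$ if and only if $y$ is integral at every prime that ramifies in the quaternion algebra $(\alpha,\beta)_\Q$.
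\end{theorem}

\section{The homological action of an algebraically finite mapping class}

\subsection{The twist form}

Let $f\in\AFT(S_g)$. We use a representative in standard form \cite{Nielsen,MM}. Thus $f$ permutes disjoint annuli around a system $C$ of essential, pairwise non-isotopic curves, and a power $f^N$ is the identity outside these annuli. The complementary \emph{pieces} have negative Euler characteristic. Their number and the orders of their first-return maps are therefore bounded in terms of $g$, and we take $N$ to depend only on $g$. We have
\[
f^N=\prod_{c\in C}t_c^{N\tau_c}\quad\text{in }\Mod(S_g),
\]
where the numbers $\tau_c\in N^{-1}\Z$ are constant on orbits.

Let $\Gamma$ be the dual graph of $C$. Collapsing each boundary circle of the piece at a vertex $v$ to a point gives a closed surface $Y_v$. The map $f$ induces a periodic map of $\bigsqcup Y_v$, which is holomorphic for a suitable complex structure. The classes of the curves in $C$ span a saturated isotropic sublattice $W\subset H$, and there are equivariant isomorphisms
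\begin{equation}\label{eq:filtration}
H/W^\perp\cong H_1(\Gamma;\Z),\qquad W^\perp/W\cong\bigoplus_vH_1(Y_v;\Z).
\end{equation}
The first sends $x$ to the cycle with coefficient $\langle x,c\rangle$ on the edge $c$. The second respects intersection forms. The lattice $W$ is dual to $H/W^\perp$.

Put $\nu(x)=\sum_c\tau_c\langle x,c\rangle c$. Then $f_*^N=I+N\nu$ and $\nu^2=0$. Hence the Jordan decomposition of $f_*$ is
\[
f_*=A_s(I+\nu),\qquad A_s\in\Sp(H_\Q),\quad A_s^N=I.
\]
The \emph{twist form} of $f$ is the invariant quadratic form $\langle x,\nu x\rangle=\sum_c\tau_c\langle x,c\rangle^2$ on $H_1(\Gamma;\Q)$.

\subsection{Flows on the quotient tree}

If a power of $f$ reverses an edge $c$ of $\Gamma$, we subdivide that edge and assign the number $\tau_c/2$ to each half. This does not change the twist form. Let $T=\Gamma/\langle f\rangle$. The \emph{label} $m(y)$ of a point $y\in T$ is the number of points of $\Gamma$ above it. It has a constant value $m_e$ on each open edge $e$, and the labels of the endpoints of $e$ divide $m_e$.

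The graph $T$ is a tree if and only if $1$ is not an eigenvalue on $H_1(\Gamma;\Q)$. Assume this, orient the edges of $T$, and choose a lift of $T$ to $\Gamma$, written $e\mapsto\tilde e$. The lift identifies $\Gamma$ with $\{(y,k): y\in T,\ k\in\Z/m(y)\Z\}$. Thus the labelled tree determines $\Gamma$ together with the action of $f$.

For $d\geq1$ define an open subset of $T$ and its space of \emph{flows} by
\[
T_d=\{y\in T: d\mid m(y)\},\qquad F_d=H_1(T,T\setminus T_d;\Q).
\]
A flow is a rational $1$-chain $x=(x_e)$, supported on the edges in $T_d$, whose boundary vanishes at every vertex in $T_d$. A component of $T_d$ with $k$ boundary points contributes $\max(k-1,0)$ to $\dim F_d$. A \emph{weighting} $R$ assigns a rational number $R_e$ to each edge of $T$. It defines quadratic forms
\[
Q_d^R(x)=\sum_eR_ex_e^2,\qquad x\in F_d.
\]

\begin{lemma}\label{lem:flows}
Let $\zeta$ be a root of unity of order $d$. The formula
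\[
j_\zeta(x)=\sum_e\frac{x_e}{m_e}\sum_{k=0}^{m_e-1}\zeta^{-k}f^k\tilde e
\]
identifies $F_d\otimes\C$ with the $\zeta$-eigenspace of $H_1(\Gamma;\C)$. Through these identifications, every family $(Q_d)$ of rational quadratic forms on the spaces $F_d$ defines an invariant quadratic form on $H_1(\Gamma;\Q)$, and every family $(G_d)$ of automorphisms defines an equivariant automorphism of $H_1(\Gamma;\Q)$. The twist form is defined by the family $(Q_d^R)$ with $R_e=\tau_{\tilde e}/m_e$.
\end{lemma}

\begin{proof}
The inner sums, for $d\mid m_e$, form a basis of the $\zeta$-eigenspace of $1$-chains. If $v$ is an endpoint of such an edge, then $m_e^{-1}\sum_{k<m_e}\zeta^{-k}f^k\tilde v$ vanishes when $d\nmid m(v)$. Otherwise it equals $m(v)^{-1}\sum_{k<m(v)}\zeta^{-k}f^k\tilde v$, which is nonzero and independent of $e$. This proves the first assertion.

Given $(Q_d)$, let the pairing of $j_\zeta(x)$ with $j_{\zeta^{-1}}(y)$ be the pairing of $x$ with $y$ under $Q_d$, and let all other pairs of eigenspaces be orthogonal. Given $(G_d)$, let $j_\zeta(x)$ map to $j_\zeta(G_dx)$. Both prescriptions are Galois invariant, so they are defined over $\Q$. Finally, the twist form pairs $j_\zeta(x)$ with $j_{\zeta^{-1}}(y)$ to give $\sum_em_e\tau_{\tilde e}\,x_ey_e/m_e^2$.
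\end{proof}

\section{Rigid models}

\subsection{Marked trees}

Let $T$ be a finite tree with vertices of valence at most three. Trivalent vertices are called \emph{junctions}. All other vertices are called \emph{markers}, and a marker is either \emph{inner} or a leaf. We fix a junction as the root and orient all edges away from it. The components of the complement of the markers are called \emph{cells}.

We assume that no two junctions are adjacent, so that each cell is an open edge or the open tripod $Z_J$ around a junction $J$. We also assume that the three markers bounding $Z_J$ are inner and that the three cells beyond them are edges, called the \emph{collars} of $J$. The \emph{star} of $J$ is the union of $Z_J$, these three markers, and the collars. Different stars are assumed to be disjoint.

We call $T$ a \emph{marked tree} if, in addition, each cell $Z$ has an odd square-free label $m_Z$ and each leaf $w$ has an odd prime $b_w$, subject to the following conditions.
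\begin{itemize}
\item[(T1)] The primes $b_w$ are distinct and divide no label. Each cell $Z$ has a \emph{private prime} $p_Z$, which divides $m_Z$ and no other label.
\item[(T2)] For each junction $J$ there are an integer $\ell_J$ and a prime $r_J$ such that $m_Z=p_Z\ell_J$ for $Z=Z_J$, and $m_Z=p_Zr_J\ell_J$ for each collar $Z$ of $J$. The prime $r_J$ divides no label other than those of these three collars.
\item[(T3)] For each prime $p$ other than the $r_J$, the closures of the cells with $p\mid m_Z$ have connected or empty union.
\end{itemize}

For a marker $w$, let $m_w^-$ and $m_w^+$ be the labels of the cells before and after it, where $m_w^+=b_w$ for a leaf. Write
\[
\ell_w=\gcd(m_w^-,m_w^+),\qquad m_w^-=\ell_wa_w,\qquad m_w^+=\ell_wb_w.
\]
The integers $\ell_w,a_w,b_w$ are pairwise coprime, and $a_w,b_w>1$. Setting $m(w)=\ell_w$ extends the labels to all of $T$, so that $T_d$ and $F_d$ are defined. Let $\D$ be the set of integers $d>1$ that divide some label. Since leaves have label $1$, we have $F_d\neq0$ exactly when $d\in\D$. Note that $T_{m_Z}=Z$.

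For each inner marker, use the Chinese remainder theorem to choose $\kappa_w\in(a_wb_w)^{-1}\Z$ with
\begin{equation}\label{eq:kappa}
(m_w^-)^2\kappa_w\equiv\frac{a_w}{b_w},\qquad -(m_w^+)^2\kappa_w\equiv\frac{b_w}{a_w}\pmod\Z.
\end{equation}
Its class modulo $\Z$ depends only on $m_w^-$ and $m_w^+$. Given a weighting $R$, the \emph{position} of a vertex is the sum of the weights along the path from the root to that vertex. We call $R$ \emph{admissible} if every junction has integral position, every inner marker $w$ has position in $\kappa_w+\Z$, and the position of every leaf $w$ has denominator exactly $b_w$. In the last case we denote the position by $\kappa_w$.

\subsection{The model mapping class}

Fix a marked tree $T$ and an admissible weighting $R$. For a marker $w$, write $a=a_w$ and $b=b_w$. Let $X_w$ be the smooth projective model of $x^a+y^b=1$, with the automorphism
\[
h_w(x,y)=\bigl(e^{2\pi i/a}x,\ e^{2\pi in_w/b}y\bigr).
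\]
Here $n_w=1$ for an inner marker. For a leaf, $n_w$ is the unit modulo $b$ such that $n_wa/b\equiv a^2\kappa_w$ modulo $\Z$. The $a$ points with $y=0$ form one orbit, with first-return rotation $n_wa/b$. The $b$ points with $x=0$ form one orbit, with first-return rotation $b/a$. The single point at infinity is fixed, and all other orbits are free.

Over each marker $w$ take $\ell_w$ copies of $X_w$, permuted cyclically with first-return map $h_w$. Assign the points $y=0$ to the edge before $w$, and the points $x=0$ to the edge after $w$ if there is one. Over each junction $J$ take $m(J)$ spheres, permuted cyclically with trivial first-return map, and assign one orbit of points to each of the three edges at $J$. Each end of an edge $e$ now has an orbit of $m_e$ points. Identify these two orbits equivariantly. The resulting nodal curve is connected, since only one component lies over each leaf.

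Replace the nodes by annuli. By admissibility, the two rotation numbers at a node over $e$ add up to $m_e^2R_e$ modulo $\Z$. By \eqref{eq:screw}, we can extend the automorphism so that its first return to each annulus over $e$ is a twist by $m_e^2R_e$ turns. We obtain an algebraically finite mapping class $f$ of a closed surface, whose genus we denote by $g(T)$. Its labelled quotient graph is $T$, and $\tau_{\tilde e}=m_eR_e$. Thus its twist form is given by $Q^R=(Q_d^R)_{d\in\D}$.

To obtain a model in any genus $g>g(T)$, attach a chain of $g-g(T)$ copies of $\C/\Z[i]$ at the point at infinity over one leaf. Let each copy carry multiplication by $i$, glue at fixed points, and use any twists allowed by \eqref{eq:screw}. The new curves are separating. We omit the corresponding path from $\Gamma$, which does not affect $H_1(\Gamma)$ or the twist form.

For the rest of this section, $g\geq g(T)$ is fixed and $\Gamma$, $W$, $A_s$ refer to this model $f$. Let $Q=(Q_d)_{d\in\D}$ be any family of rational quadratic forms on the spaces $F_d$. There is a unique map $\nu_Q\colon H_\Q\to W_\Q$ such that $\langle x,\nu_Qy\rangle$ is the symmetric bilinear form on $H_1(\Gamma;\Q)$ defined by $Q$. It vanishes on $W^\perp$ and commutes with $A_s$. Put
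\[
A[Q]=A_s(I+\nu_Q)\in\Sp(H_\Q).
\]
Then $f_*=A[Q^R]$. Composing $f$ with $t_c^{m_ek_e}$ for all curves $c$ over each edge $e$, where $k_e\in\Z$, shows that
\begin{equation}\label{eq:integral}
A[Q^{R'}]\in\Psi(\AFT(S_g))\qquad\text{whenever all }R'_e-R_e\text{ are integers.}
\end{equation}

\begin{lemma}\label{lem:definite}
No eigenvalue of $A_s$ on $W^\perp/W$ has order in $\D$. Each eigenspace of $(W^\perp/W)\otimes\C$ is definite for the Hermitian form $i\langle x,\bar y\rangle$.
\end{lemma}

\begin{proof}
The forms $x^{j-1}y^{k-b}dx$ with $j,k\geq1$ and $j/a+k/b<1$ are a basis of the holomorphic differentials on $X_w$. Hence the eigenvalues of $h_w$ on $H^1(X_w;\C)$ are the numbers $e^{2\pi i(j/a+n_wk/b)}$ with $0<j<a$ and $0<k<b$. They are simple, and the sign of the Hermitian form on an eigenline depends only on whether $j/a+k/b<1$.

The components over $w$ therefore contribute, once each, the roots of unity $\lambda$ whose order $d$ divides $\ell_wa_wb_w$ but divides neither $m_w^-$ nor $m_w^+$. The sign at $\lambda$ is the sign for $h_w$ at $\lambda^{\ell_w}$. Such a $d$ has a prime factor in common with $a_w$ and another in common with $b_w$.

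If $w$ is a leaf, then $b_w\mid d$. So $d\notin\D$, and $\lambda$ occurs over no other marker. If $w$ is inner and does not bound a tripod, then by (T2) and (T3) the primes dividing $a_w$ occur in labels only on one side of $w$, and those dividing $b_w$ only on the other side. The same conclusion follows.

Suppose that $w$ separates a tripod $Z_J$ from a collar $Z$, and put $p=p_{Z_J}$. Then $d$ is divisible by $p$ and by $p_Z$ or $r_J$, so $d\notin\D$. If $\lambda$ also occurs over another marker, that marker bounds $Z_J$, and $\lambda^{\ell_J}$ has order $pr_J$. Write $\lambda^{\ell_J}=e^{2\pi i(j/p+k/r_J)}$. All three markers of $Z_J$ have $\ell_w=\ell_J$ and $n_w=1$, so the sign depends only on $j/p+k/r_J$. It is thus the same for all three.

Finally, the added tori contribute the eigenvalues $\pm i$, each with a constant sign. These have even order, whereas all the orders considered above are odd.
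\end{proof}

The eigenvalues on $W$ and on $H/W^\perp$ have orders in $\D$. Hence
\[
W^\perp_\Q=W_\Q\oplus V,
\]
where $V$ is the sum of the primary components of $H_\Q$ for orders outside $\D$. Let $V_w\subset V$ correspond under \eqref{eq:filtration} to the components over the marker $w$. The homology of the pieces over $w$ spans an invariant subspace of $W_\Q\oplus V_w$ which projects onto $V_w$. The projection to $V$ is a polynomial in $A_s$, so
\begin{equation}\label{eq:span}
V_w\text{ lies in the span of the homology of the pieces over }w.
\end{equation}

\begin{lemma}\label{lem:conjugation}
Let $G=(G_d)$ with $G_d\in\SL(F_d)$. There is $\widehat G\in\Sp(H_\Q)$, depending polynomially on $G$ and equal to $I$ when $G$ is the identity, such that $\widehat G^{-1}A[Q]\widehat G=A[Q\circ G]$ for every $Q$.
\end{lemma}

\begin{proof}
The Lagrangian complements of $W_\Q$ in $V^\perp$ form an affine space over $\Q$. Since $A_s$ has finite order, one of them, say $W^*$, is invariant. Identify $W^*$ with $H_1(\Gamma;\Q)$. Let $\widehat G$ act on $W^*$ by the automorphism of Lemma~\ref{lem:flows}, on $W_\Q$ by its inverse transpose, and on $V$ by the identity. Then $\widehat G$ is symplectic and commutes with $A_s$, and $\langle x,\widehat G^{-1}\nu_Q\widehat Gy\rangle=\langle\widehat Gx,\nu_Q\widehat Gy\rangle$.
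\end{proof}

\subsection{Rigidity}

The next lemma shows that the lattice $H$ records which cycles of $\Gamma$ pass through a given marker.

\begin{lemma}\label{lem:linking}
Let $w$ be a marker bounding a cell $Z$. Put $k'=b_w$ if $Z$ comes before $w$, and $k'=a_w$ otherwise. Suppose that $x\in H$ is orthogonal to $V_w$ and that its image $z\in H_1(\Gamma;\Z)$ is supported over $Z$. Then $k'$ divides the coefficient of $z$ on every edge incident to a vertex over $w$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a piece over $w$, and let $\partial_1,\ldots,\partial_k$ be its boundary circles over $Z$. Here $k=m_Z/\ell_w$ is coprime to $k'$. The map $\sigma=f^{m_Z}|_\Sigma$ has order $k'$. It rotates every $\partial_j$ through the same fraction $n/k'$ of a turn, with $\gcd(n,k')=1$.

Consider the homomorphism $\omega=\langle x,\cdot\rangle\colon H_1(\Sigma;\Z)\to\Z$. The image of $H_1(\Sigma)$ lies in $W_\Q\oplus V_w$. The functional $\langle x,\cdot\rangle$ vanishes on $V_w$, and its restriction to $W$ is determined by $z$, which is fixed by $f^{m_Z}$. Hence $\omega$ is $\sigma$-invariant.

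Choose an arc $\gamma$ in $\Sigma$ from $\partial_1$ to $\partial_j$. Close up $\gamma-\sigma\gamma$ to a cycle $\eta$, using arcs of $n/k'$ turns on the two circles. Then $\sum_{t=0}^{k'-1}\sigma^t\eta=n(\partial_j-\partial_1)$, and so
\[
k'\omega(\eta)=n\bigl(\omega(\partial_j)-\omega(\partial_1)\bigr).
\]
Thus all the integers $\omega(\partial_j)$ are congruent modulo $k'$. Their sum is zero, because $\omega$ vanishes on the remaining boundary circles of $\Sigma$. Since $\gcd(k,k')=1$, they are all divisible by $k'$. Up to sign, they are the coefficients in question.
\end{proof}

\begin{theorem}\label{thm:rigidity}
There is an integer $L\geq1$, depending only on $T$ and $g$, with the following property. Suppose that every $Q_d$ is nondegenerate and that $A[Q]\in\Psi(\AFT(S_g))$. Then $T$ has a weighting $R'$ with values in $L^{-1}\Z$ such that
\[
\det Q_d=\det Q_d^{R'}\qquad\text{for all }d\in\D.
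\]
\end{theorem}

\begin{proof}
Let $A[Q]=f'_*$ with $f'\in\AFT(S_g)$. Let $W'$, $Y'_v$, $\Gamma'$ and $T'$ be the objects attached to $f'$ in Section~3. By uniqueness of the Jordan decomposition, the semisimple part of $f'_*$ is $A_s$ and its unipotent part is $I+\nu_Q$.

\emph{Step 1: the components of positive genus.} Nondegeneracy says that the image of $\nu_Q$ is $W_\Q$. Hence $W\subset W'$, and $W'/W$ is an invariant isotropic sublattice of $W^\perp/W$. If it were nonzero, its complexification would contain an eigenvector $x$ with $\langle x,\bar x\rangle=0$, contrary to Lemma~\ref{lem:definite}. So $W'=W$.

The products of the Jacobians of the $Y_v$ and of the $Y'_v$ give two $A_s$-invariant complex structures on $(W^\perp/W)\otimes\R$, both polarized by the intersection form. For either structure, each eigenspace is the sum of its parts of types $(1,0)$ and $(0,1)$, on which the Hermitian form has opposite signs. By Lemma~\ref{lem:definite}, each eigenspace has a single type, determined by its sign. The two complex structures therefore coincide.

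By Theorem~\ref{thm:ppav}, the nonzero sublattices $H_1(Y'_v;\Z)$ of $W^\perp/W$ are exactly the nonzero sublattices $H_1(Y_v;\Z)$. Each marker $w$ thus determines an orbit of vertices of $\Gamma'$ of length $\ell_w$, that is, a vertex $w'\in T'$ with label $\ell_w$. These vertices are distinct. The first-return map $h'_w$ of a component over $w'$ acts on homology as $h_w$ does. The argument for \eqref{eq:span} shows that $V_w$ lies in the span of the homology of the pieces over $w'$.

We also have $H_1(\Gamma';\Z)=H/W^\perp=H_1(\Gamma;\Z)$ equivariantly. Hence $T'$ is a tree, and for every $d$ the space of flows on $T'_d$ has dimension $\dim F_d$.

\emph{Step 2: the cells.} Fix a cell $Z$ and put $d=m_Z$. Let $\gamma\subset T'$ be an arc joining two boundary points of one component of $T'_d$. We claim that both endpoints of $\gamma$ are of the form $w'$ with $w\in\partial Z$, and that all its interior points have label exactly $d$.

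Apply $\sum_\zeta j_\zeta$, summed over the primitive $d$th roots of unity, to the unit flow along $\gamma$. After rescaling we obtain a primitive class $z\in H_1(\Gamma';\Z)$ which is supported over $\gamma$ and annihilated by $\varphi_d(A_s)$. As a cycle of $\Gamma$, the class $z$ is supported over $T_d=Z$, by Lemma~\ref{lem:flows}.

If $w\in\partial Z$ and $w'\notin\gamma$, then $z$ lifts to a $1$-cycle of $S_g$ that avoids the pieces over $w'$. This lift is orthogonal to $V_w$, so Lemma~\ref{lem:linking} applies. If $Z$ is an edge, it follows that $z$ is not primitive. If $Z=Z_J$ and two of the three vertices $w'$ lie outside $\gamma$, then $r_J$ divides all coefficients of $z$ over two arms of $Z$. Each vertex of $\Gamma$ over $J$ has exactly one edge over each arm, so $r_J$ also divides the coefficients over the third arm. Again $z$ is not primitive. Thus $\gamma$ contains at least two of the vertices $w'$ with $w\in\partial Z$. They lie outside $T'_d$ because $p_Z\nmid\ell_w$, so they are the endpoints of $\gamma$.

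Now let $y$ be an interior point of $\gamma$, with label $d'$. Then $d\mid d'$, so $T'_{d'}$ contains neither endpoint of $\gamma$. The component of $y$ in $T'_{d'}$ therefore has at least two boundary points. Hence $d'\in\D$, and $d'=d$ by (T1). This proves the claim.

If $Z$ is an edge, then $\dim F_d=1$, and we obtain an arc in $T'$ joining the two vertices $w'$, with interior label $m_Z$. If $Z$ is a tripod, then $\dim F_d=2$. Either one component of $T'_d$ has three boundary points, or two components have two boundary points each. In the second case the two arcs share an endpoint $w'$ and leave it along different edges, both of label $d=\ell_wp_Z$. So $h'_w$ has two orbits of length $p_Z$, and $(h'_w)^{p_Z}$ has at least $2p_Z$ fixed points. But $(h'_w)^{p_Z}$ acts on homology as $h_w^{p_Z}$ does. It is therefore a nontrivial holomorphic automorphism, and by the Lefschetz formula it has as many fixed points as $h_w^{p_Z}$, namely $p_Z+1$. This excludes the second case. Hence the three vertices $w'$ are the ends of a tripod in $T'$ whose interior has label $m_Z$.

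\emph{Step 3: the determinants.} The open arcs and tripods just found are pairwise disjoint and contain none of the vertices $w'$, as one sees from their labels. They assemble into a label-preserving topological embedding $T\to T'$. The preimage of this copy of $T$ is a subgraph of $\Gamma'$ which is an equivariant subdivision of $\Gamma$. Its first homology is a direct summand of $H_1(\Gamma';\Z)$ of full rank, so it is all of $H_1(\Gamma';\Z)$.

Give $T'$ the weighting attached to $f'$ in Lemma~\ref{lem:flows}, and let $R'_e$ be the total weight of the image of an edge $e$ of $T$. Then $R'_e\in(2Nm_e)^{-1}\Z$, so we may take $L=2N\prod_Zm_Z$. Comparing the two descriptions of the twist form of $f'$ gives an equivariant automorphism $\theta$ of $H_1(\Gamma;\Z)$ which pulls back the form defined by $Q^{R'}$ to the form defined by $Q$.

Let $\epsilon$ be the determinant of $\theta$ on the eigenspace of a primitive $d$th root of unity. Then $\det Q_d=\epsilon\bar\epsilon\det Q_d^{R'}$, and both determinants are nonzero rational numbers. Being a product of eigenvalues of $\theta$, the number $\epsilon$ is an algebraic unit. So $\epsilon\bar\epsilon$ is a positive rational unit, and it equals $1$.
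\end{proof}

\section{Marked trees from quadratic polynomials}

A \emph{diagonal map} is a polynomial map $E=(E_1,\ldots,E_l)\colon\Q^k\to\Q^l$, with $k\geq2$ and $l\geq1$, of the form
\[
E_j(u)=\sum_{i=1}^k(\alpha_{ij}u_i^2+\gamma_{ij}u_i),\qquad\alpha_{ij},\gamma_{ij}\in\Z.
\]
This section is devoted to the following statement.

\begin{proposition}\label{prop:network}
For every diagonal map $E$ there are a marked tree $T$, distinct primes $q_1,\ldots,q_l\in\D$, a linear form $\xi$ on each $F_{q_j}$, and weightings $R(u)$ whose entries are rational polynomials in $u\in\Q^k$, with the following properties. For $v\in\Q^l$ put
\[
Q_d(v)=\begin{cases}Q_d^{R(0)}+v_j\xi^2&\text{if }d=q_j,\\ Q_d^{R(0)}&\text{for all other }d\in\D.\end{cases}
\]
\begin{itemize}
\item[(a)] The weighting $R(0)$ is admissible, every $Q_d(0)$ is nondegenerate, and $\det Q_{q_j}(v)$ is a nonconstant affine function of $v_j$.
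\item[(b)] There are $G_d(u)\in\SL(F_d)$, polynomial in $u$, with $G_d(0)=I$ and $Q_d^{R(u)}\circ G_d(u)=Q_d(E(u))$.
\item[(c)] If a weighting $R'$ satisfies $\det Q_d^{R'}=\det Q_d(v)$ for all $d\in\D$, then $v=E(u)$ for some $u$ whose coordinates are among the differences $R'_e-R_e(0)$.
\end{itemize}
\end{proposition}

\subsection{Networks}

A \emph{network} is a finite tree with rational edge weights $R_e$, in which each leaf is either a \emph{port} or \emph{grounded}. A flow is a rational $1$-chain whose boundary is supported on the leaves. We call its coefficients \emph{currents}. The \emph{energy} is the quadratic form with bilinear form $B(x,y)=\sum R_ex_ey_e$. Subdividing an edge, and splitting its weight among the parts, does not change the flows or their energy.

A \emph{state} is a flow $x$ together with a potential $\phi$ on the vertices which vanishes at the grounded leaves and drops by $R_ex_e$ along each edge $e$. For a state $(x,\phi)$ and any flow $y$, summation by parts gives
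\begin{equation}\label{eq:parts}
B(x,y)=\sum_{\text{ports }P}\phi(P)\cdot(\text{current of $y$ entering at }P).
\end{equation}
Conversely, a flow that is orthogonal to all flows with zero port currents underlies a state: integrate $R_ex_e$ along the tree to obtain the potential.

A network with one port has \emph{impedance} $z\in\Q\cup\{\infty\}$ if its states form a line and, for a nonzero state, the pair $(\phi,\iota)$ of potential and entering current at the port is nonzero with $\phi/\iota=z$. Its \emph{admittance} is $1/z$. For example, a grounded path of total weight $\rho$ has impedance $\rho$. The preceding remarks give two facts.
\begin{itemize}
\item[(N1)] If the impedance $z$ is finite, the energy is nondegenerate on the flows with zero port current. The flow $x$ of the state with $\iota=1$ satisfies $B(x,y)=z\,\iota(y)$ for all flows $y$.
\item[(N2)] Join several one-port networks of finite admittance by a tree with zero weights. If this tree has one further leaf, used as a port, the admittances add. If it has none, the energy of the whole network is degenerate exactly when the admittances add up to zero.
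\end{itemize}
For (N2), note that the potential is constant on the joining tree and that its value determines the state on each constituent.

A \emph{ladder} is a path from an input port to an output port, with grounded edges of nonzero weight, the \emph{rungs}, attached at distinct interior vertices. Its states are parametrized by the potential and the outgoing current at the output. The potential and the entering current at the input are obtained from them by a \emph{transfer matrix} in $\SL(2,\Q)$. It is the product of the matrices
\[
\begin{pmatrix}1&\rho\\0&1\end{pmatrix}\ \text{ for a path edge of weight $\rho$},\qquad
\begin{pmatrix}1&0\\1/\rho&1\end{pmatrix}\ \text{ for a rung of weight $\rho$}.
\]
Placing a ladder in front of a one-port network changes the impedance by the corresponding M\"obius transformation. An \emph{inverter} is a ladder with transfer matrix $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. It turns impedance $z$ into admittance $-z$, and admittance $z$ into impedance $-z$.

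Call a ladder \emph{integral} if it has at least one rung, its path edges have integer weights, and the denominators of the weights of its rungs are distinct odd primes.

\begin{lemma}\label{lem:ladder}
Every element of $\SL(2,\Q)$ is the transfer matrix of an integral ladder whose primes avoid any given finite set.
\end{lemma}

\begin{proof}
Let $n$ be a nonzero integer, and let $p\neq p'$ be new odd primes not dividing $n$. Two rungs of weights $n(p-p')/p$ and $n(p'-p)/p'$, separated by an edge of weight zero, have transfer matrix $\left(\begin{smallmatrix}1&0\\1/n&1\end{smallmatrix}\right)$. Products of these matrices and of $\left(\begin{smallmatrix}1&\pm1\\0&1\end{smallmatrix}\right)$ give all of $\SL(2,\Q)$. Using both $n$ and $-n$ adds rungs without changing the product.
\end{proof}

\subsection{The construction}

Every prime introduced below is odd and different from those introduced earlier. The network will contain $k$ distinguished tripods, called \emph{variable tripods}, and some distinguished terminal edges, called \emph{$j$-switches} for $1\leq j\leq l$. In \emph{mode $j$}, where $0\leq j\leq l$, we delete every switch that is not a $j$-switch and ground its initial point.

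\emph{Step 1: reserved labels.} A few labels must be fixed before the network is built. Choose primes $q_1,\ldots,q_l$ and $s_1,\ldots,s_k$, and put $q=q_1\cdots q_l$.

For the $i$th variable tripod reserve a label $ps_iq$, and for its collars reserve labels $p_trs_iq$ with $t=1,2,3$. Here $p,p_1,p_2,p_3,r$ are new primes. The first arm of the tripod will be the one nearest to the root. These labels determine the numbers $\kappa_1,\kappa_2,\kappa_3$ of \eqref{eq:kappa} at the ends of the three arms. Give the arms weights $a_i\in-\kappa_1+\Z$, $b_i\in\kappa_2+\Z$ and $c_i\in\kappa_3+\Z$ such that
\[
\beta_i:=b_i+c_i>1,\qquad D_i:=a_ib_i+b_ic_i+c_ia_i\neq0.
\]

For each $i$, each of the second and third arms, and each $j\geq1$, reserve two labels $p's's_iq$ and $p''q_j$ and a leaf prime $\pi$, where $p',p'',s',\pi$ are new. Let $\kappa$ be the number \eqref{eq:kappa} for these two labels, in this order. The associated \emph{switch path} consists of an edge of weight $\kappa$ followed by a grounded $j$-switch of weight $1/\pi-\kappa\neq0$. Its impedance is $1/\pi$ in mode $j$ and $\kappa$ in every other mode.

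\emph{Step 2: boxes.} Since $1/\beta_i\notin\Z$, there are rational numbers $\delta_{ij},\delta'_{ij}$ such that $\beta_{ij}:=\beta_i+\delta_{ij}+\delta'_{ij}$ is nonzero and
\begin{equation}\label{eq:delta}
\frac1{\beta_i}-\frac1{\beta_{ij}}=\alpha_{ij},\qquad
\frac{c_i-b_i}{\beta_i}-\frac{c_i-b_i+\delta'_{ij}-\delta_{ij}}{\beta_{ij}}=\gamma_{ij}.
\end{equation}
We extend this to $j=0$ by putting $\delta_{i0}=\delta'_{i0}=\alpha_{i0}=\gamma_{i0}=0$ and $E_0=0$.

To the second arm of the $i$th tripod we attach a one-port network, called a \emph{box}, with impedance $\delta_{ij}$ in mode $j$. It is built as follows. For each $j$ with $\delta_{ij}\neq0$, place in front of the corresponding switch path an integral ladder whose M\"obius transformation sends $\kappa$ to $\infty$ and $1/\pi$ to $-1/\delta_{ij}$. This is possible because $\SL(2,\Q)$ is doubly transitive on $\Q\cup\{\infty\}$. The result has admittance $-\delta_{ij}$ in mode $j$ and admittance $0$ in the other modes. So that the collection is not empty, add one network of admittance $0$, made of an integral ladder and a grounded edge whose weight is the reciprocal of a new prime. Join all of these as in (N2), using vertices of valence at most three, and place an inverter in front. By Lemma~\ref{lem:ladder}, this inverter can be made of an edge of weight $-b_i$ followed by an integral ladder.

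In the same way, attach to the third arm a box with impedances $\delta'_{ij}$ which begins with an edge of weight $-c_i$.

\emph{Step 3: the bus.} Since $\beta_{ij}\neq0$, the $i$th tripod with its boxes has a finite impedance $z_{ij}$ in mode $j$, as seen from its first arm. In front of this arm place an inverter made of an integral ladder followed by an edge of weight $-a_i$. The resulting \emph{$i$th branch}, shown in Figure~\ref{fig:branch}, has admittance $-z_{ij}$.

Choose a new prime $\pi_0$ different from all the sums $\sum_iz_{ij}$, $0\leq j\leq l$. Join the $k$ branches and one grounded edge of weight $1/\pi_0$ by a trivalent tree with zero weights, called the \emph{bus}. Take a trivalent vertex of the bus as the root. Let $X$ be the resulting network, and let $X_j$ be this network in mode $j$.

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={font=\small}]
\draw[line width=1.5pt] (0,-1.1)--(0,1.1) node[above] {bus};
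\node[draw] (inv) at (1.7,0) {inverter};
\node[draw] (b2) at (7.3,0.8) {box with impedance $\delta_{ij}$};
\node[draw] (b3) at (7.3,-0.8) {box with impedance $\delta'_{ij}$};
\fill (4,0) circle (2pt);
\draw (0,0)--(inv.west);
\draw (inv.east)--node[above] {$a_i$} (4,0);
\draw (4,0)--node[above] {$b_i$} (b2.west);
\draw (4,0)--node[below] {$c_i$} (b3.west);
\end{tikzpicture}
\caption{The $i$th branch in mode $j$. Only the three weights of the tripod will depend on $u_i$.}
\label{fig:branch}
\end{figure}

The edges of weights $-a_i,-b_i,-c_i$ cancel the adjacent arms, so every trivalent vertex of $X$ has integral position. The positions of the leaves have distinct prime denominators, which we take as the primes $b_w$.

\emph{Step 4: cells and labels.} Erase all bivalent vertices of $X$, except the ends of the variable tripods and the initial points of the switches. Call a path a \emph{segment} if it is maximal among paths with no trivalent interior vertex. Since integral ladders have rungs, each segment contains at most one of the retained bivalent vertices. Insert new markers so that each segment between two junctions consists of five edges,
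\[
\text{tripod arm},\quad\text{collar},\quad\text{middle cell},\quad\text{collar},\quad\text{tripod arm},
\]
and each segment ending at a leaf consists of a tripod arm, a collar and a middle cell, followed by the switch if there is one. This defines the tree $T$. Junctions other than the centres of the variable tripods are called \emph{constant}.

Let $X^{(i)}$ consist of the $i$th variable tripod, the collar on its first arm, and its two boxes in mode $0$. The label of a cell is the product of the following primes:
\begin{itemize}
\item its private prime, and $r_J$ if it is a collar of $J$;
\item a prime $s_{J,t}$, for each constant junction $J$ and each $t\in\{1,2,3\}$, if the cell lies in the star of $J$ or is the middle cell of the $t$th segment at $J$;
\item the prime $s_i$ if it lies in $X^{(i)}$, and the prime $q_j$ if it lies in $X_j$, for $j\geq1$.
\end{itemize}
The labels reserved in Step~1 have this form, and we use the reserved primes for them. All remaining primes are new. Conditions (T1)--(T3) hold, because the set covered by each of the primes $s_{J,t}$, $s_i$, $q_j$ is connected and contains every star that it meets.

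For $d\in\D$ we have $T_d=\bigcap_{p\mid d}T_p$. Hence each $T_d$ is of one of the following types:
\begin{itemize}
\item[(i)] an edge cell, or the union of the three collars of a junction;
\item[(ii)] the tripod of a constant junction, its star, or its star extended by one middle cell;
\item[(iii)] a variable tripod, or some $X^{(i)}$ with its leaves removed;
\item[(iv)] some $X_j$ with its leaves removed, where $j\geq1$ occurs only for $d=q_j$.
\end{itemize}

\emph{Step 5: weights.} It remains to choose the position of each new marker $w$ in $\kappa_w+\Z$. Negative weights are allowed, so these choices are independent, and each of them gives an admissible weighting. In the basis given by the currents on two arms, the energy of a tripod with arm weights $A_1,A_2,A_3$ has determinant
\begin{equation}\label{eq:tripod}
A_1A_2+A_2A_3+A_3A_1.
\end{equation}
We require that every edge cell have nonzero weight, that the energy on every set of type (ii) be nondegenerate, and that
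\begin{equation}\label{eq:generic}
D_i+\rho_i\beta_i\neq0,
\end{equation}
where $\rho_i$ is the weight of the collar on the first arm of the $i$th variable tripod. The switches already have nonzero weight. Every other edge cell has a new marker as an endpoint, and every set of type (ii) has at least two new markers among its three ends. So we are asking that finitely many nonzero polynomials in the positions do not vanish, and this can be arranged. Let $R(0)$ be the resulting weighting.

Define $R(u)$ by replacing the weights of the $i$th variable tripod, for every $i$, by
\begin{equation}\label{eq:parabola}
a_i+\frac{(c_i-b_i)u_i+u_i^2}{\beta_i},\qquad b_i-u_i,\qquad c_i+u_i.
\end{equation}
These are exactly the triples whose determinant \eqref{eq:tripod} is $D_i$ and whose last two entries have sum $\beta_i$. Let $\xi_i$ be the current on the first arm of the $i$th variable tripod, and put $\xi=\xi_1$.

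\subsection{Verification}

\begin{proof}[Proof of Proposition~\ref{prop:network}]
We begin with a computation on $X^{(i)}$. Give the variable tripod arbitrary weights $a',b',c'$, and keep the weights $R(0)$ elsewhere. Both boxes have impedance $0$ in mode $0$. By (N1), the flows on $X^{(i)}$ split orthogonally into those supported in the boxes, on which the energy is nondegenerate, and those which restrict to states of the boxes. The boxes contribute nothing to the energy of the latter. The splitting does not depend on $a',b',c'$. Hence the determinant on $X^{(i)}$ is a fixed nonzero multiple of
\begin{equation}\label{eq:probe}
(a'b'+b'c'+c'a')+\rho_i(b'+c').
\end{equation}

\emph{Part} (a). Admissibility was arranged above. For types (i)--(iii), nondegeneracy follows from Step~5, from $D_i\neq0$, and from \eqref{eq:generic} and \eqref{eq:probe}. On $X_j$, the form $Q^{R(0)}+t\xi^2$ is the energy obtained by increasing $a_1$ by $t$. This increases $z_{1j}$ by $t$. By (N2), the form is degenerate exactly when $t=\pi_0-\sum_iz_{ij}$, and this number is nonzero. Its determinant is affine in $t$, because $\xi^2$ has rank one. This proves (a).

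\emph{Part} (b). For types (i) and (ii) take $G_d=I$. Consider $X_j$, and fix $i$. Write $x_1=x_2+x_3$ for the currents of a flow $x$ on the three arms of the $i$th variable tripod. By \eqref{eq:parabola}, this tripod contributes
\[
\frac{(c_i-b_i)u_i+u_i^2}{\beta_i}\,x_1^2+u_ix_1(x_3-x_2)
\]
to $Q^{R(u)}(x)-Q^{R(0)}(x)$. Let $\lambda_i$ be the flow that has currents $(0,-1,1)$ on this tripod, restricts to states of its two boxes, and vanishes elsewhere. By (N1), the bilinear form $B_u$ of $Q^{R(u)}$ satisfies $B_u(\lambda_i,\lambda_i)=\beta_{ij}$ and
\begin{align*}
2B_u(\lambda_i,x)&=2(c_i+u_i+\delta'_{ij})x_3-2(b_i-u_i+\delta_{ij})x_2\\
&=\beta_{ij}(x_3-x_2)+(c_i-b_i+\delta'_{ij}-\delta_{ij}+2u_i)x_1.
\end{align*}
The flows $\lambda_i$ have disjoint supports, and $\xi_1,\ldots,\xi_k$ vanish on all of them. So the map
\[
G'(x)=x-\sum_i\frac{u_i}{\beta_{ij}}\,\xi_i(x)\lambda_i
\]
is unipotent. Expanding and using \eqref{eq:delta}, we obtain
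\begin{equation}\label{eq:shear}
Q^{R(u)}\circ G'=Q^{R(0)}+\sum_ie_i\xi_i^2,\qquad e_i=\alpha_{ij}u_i^2+\gamma_{ij}u_i.
\end{equation}
The same computation, with a single $i$ and with $j=0$, applies to $X^{(i)}$ and to the variable tripod by itself. There $e_i=0$, which settles type (iii).

Returning to $X_j$, consider the inverter between the bus and the $i$th tripod. It has a state with potential and current $(0,1)$ at the input and $(1,0)$ at the output. Let $\mu_i$ be the flow of this state. By \eqref{eq:parts}, its pairing with any flow $x$ of $X_j$ is $-\xi_i(x)$. Connect $\mu_i$ and $-\mu_1$ through the bus to obtain a flow $\eta_i$ of $X_j$, with $\eta_1=0$. Since the bus has zero resistance,
\[
B_0(\eta_i,x)=\xi_1(x)-\xi_i(x).
\]
All of $\xi_1,\ldots,\xi_k$ vanish on the $\eta_i$, so the $\eta_i$ span an isotropic subspace. The unipotent map
\[
G''(x)=x+\sum_i\frac{e_i}{2}\bigl(\xi_1(x)+\xi_i(x)\bigr)\eta_i
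\]
therefore pulls back the right side of \eqref{eq:shear} to
\[
Q^{R(0)}+\sum_ie_i(\xi_1^2-\xi_i^2)+\sum_ie_i\xi_i^2=Q^{R(0)}+E_j(u)\,\xi^2.
\]
Taking $G_d=G'G''$ settles type (iv).

\emph{Part} (c). If $Z$ is an edge cell, the determinant for $d=m_Z$ is the weight of $Z$. So $R'$ and $R(0)$ agree on all edge cells.

Let $J$ be a constant junction, and let $A_1,A_2,A_3$ be the total weights of the three arms of its star. The determinant for $d=s_{J,1}s_{J,2}$ is \eqref{eq:tripod}. The determinant for $d=s_{J,1}$ exceeds it by $\rho(A_2+A_3)$, where $\rho\neq0$ is the weight of a middle cell. Hence the determinants determine $A_2+A_3$, and similarly $A_1+A_3$ and $A_1+A_2$. It follows that $R'$ and $R(0)$ agree on $Z_J$.

Let $a',b',c'$ be the weights of $R'$ on the $i$th variable tripod. The determinant on this cell gives $a'b'+b'c'+c'a'=D_i$. The determinant for $d=s_i$ then gives $b'+c'=\beta_i$, by \eqref{eq:probe} and $\rho_i\neq0$. Thus $R'=R(u)$ with $u_i=c'-c_i$. By (b), we have $\det Q_{q_j}(v)=\det Q_{q_j}(E(u))$, and (a) gives $v_j=E_j(u)$.
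\end{proof}

\section{Undecidability of \texorpdfstring{$\Psi(\AFT(S_g))$}{Psi(AFT(Sg))}}

Sections~4 and~5 together relate realizability to the values of a diagonal map, up to bounded denominators.

\begin{theorem}\label{thm:sandwich}
Let $E\colon\Q^k\to\Q^l$ be a diagonal map. For every sufficiently large $g$ there are an integer $M\geq1$ and commuting matrices $A_0,U_1,\ldots,U_l\in\Sp(2g,\Z)$, with $(U_j-I)^2=0$, such that for every $n\in\Z^l$
\[
Mn\in E(M\Z^k)\ \Longrightarrow\ A_0U_1^{n_1}\cdots U_l^{n_l}\in\Psi(\AFT(S_g))\ \Longrightarrow\ Mn\in E(M^{-1}\Z^k).
\]
All the matrices $A_0U_1^{n_1}\cdots U_l^{n_l}$ are quasi-unipotent and have the same Jordan form.
\end{theorem}

\begin{proof}
Take $T$ and $R(u)$ from Proposition~\ref{prop:network}. For $g\geq g(T)$, form the model of Section~4 with the weighting $R(0)$, and let $A_0=A[Q(0)]$ be its action on homology. The map $\nu_Q$ is linear in $Q$, and the product of any two such maps is zero. Hence
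\[
A[Q(v)]=A_0\prod_j(I+v_j\nu_j)
\]
for rational matrices $\nu_j$ which commute with $A_0$ and satisfy $\nu_j\nu_{j'}=0$ for all $j,j'$. By Proposition~\ref{prop:network}(b) and Lemma~\ref{lem:conjugation}, there are symplectic matrices $\widehat G(u)$, with entries in $\Q[u]$ and $\widehat G(0)=I$, such that
\begin{equation}\label{eq:conjugate}
\widehat G(u)^{-1}A[Q^{R(u)}]\widehat G(u)=A[Q(E(u))].
\end{equation}

Choose $M$ so large and so divisible that the following hold.
\begin{itemize}
\item The integer $L$ of Theorem~\ref{thm:rigidity} divides $M$, and all $MR_e(0)$ and $M\nu_j$ are integral.
\item Both $R(u)-R(0)$ and $\widehat G(u)$ are integral for $u\in M\Z^k$.
\item Every $Q_d(v)$ is nondegenerate for $v\in M\Z^l$.
\end{itemize}
The second condition can be met because $R(u)-R(0)$ and $\widehat G(u)-I$ have no constant terms. The third can be met by Proposition~\ref{prop:network}(a). Put $U_j=I+M\nu_j$, so that $A_0U_1^{n_1}\cdots U_l^{n_l}=A[Q(Mn)]$.

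If $Mn=E(u)$ with $u\in M\Z^k$, then \eqref{eq:integral} and \eqref{eq:conjugate} show that $A[Q(Mn)]$ is conjugate in $\Sp(2g,\Z)$ to an element of $\Psi(\AFT(S_g))$. This is the first implication. If $A[Q(Mn)]\in\Psi(\AFT(S_g))$, then Theorem~\ref{thm:rigidity} gives a weighting with values in $M^{-1}\Z$ and the same determinants as $Q(Mn)$. Proposition~\ref{prop:network}(c) gives the second implication.

Finally, all the matrices $A[Q(Mn)]$ have semisimple part $A_s$, and each map $\nu_{Q(Mn)}$ has square zero and image $W_\Q$. This determines their Jordan form.
\end{proof}

The number $M$ depends on $E$. We therefore need equations that can exclude denominators which become known only after the equations have been written down.

\begin{lemma}\label{lem:diophantine}
Let $K\subset\Z$ be recursively enumerable. There is a diagonal map $E^\circ$ in $k\geq4$ variables, each of whose components is homogeneous, with the following property. For every $M\geq1$ there are integers $\alpha,\beta$ such that, for all $n\in\Z$, the system
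\begin{equation}\label{eq:system}
E^\circ(u)=0,\qquad(u_1,u_2,u_3,u_4)=(1,n,\alpha,\beta)
\end{equation}
has a solution in $\Z^k$ if $n\in K$, and has no solution in $\Z[1/M]^k$ if $n\notin K$.
\end{lemma}

\begin{proof}
Take $P$ from Theorem~\ref{thm:dprm} and $\Phi$ from Theorem~\ref{thm:poonen}. Put $\Phi^*(\alpha,\beta,y,z,w)=w^{\deg\Phi}\Phi(\alpha,\beta,y,z/w)$. Consider the polynomial system
\begin{equation}\label{eq:first}
P(n,y_1,\ldots,y_t)=0,\qquad\Phi^*(\alpha,\beta,y_i,z^{(i)},w)=0\ \ (1\leq i\leq t),\qquad w=1+\sum_{j=1}^4w_j^2.
\end{equation}
Given $M$, choose an indefinite quaternion algebra over $\Q$ that is ramified at every prime dividing $M$. Write it as $(\alpha,\beta)_\Q$ with nonzero integers $\alpha,\beta$, which are not both negative.

If $n\in K$, choose integers $y_i$ with $P(n,y)=0$. Each equation $\Phi(\alpha,\beta,y_i,z)=0$ has a rational solution. Taking for $w$ a positive common denominator, and using the four squares theorem, we obtain an integer solution of \eqref{eq:first}. Conversely, any solution of \eqref{eq:first} over $\Z[1/M]$ has $w\neq0$. Each $y_i$ is then integral at the primes dividing $M$, so it is an integer, and $n\in K$.

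Regard $n,\alpha,\beta$ as variables $u_2,u_3,u_4$, and use a variable $u_1$ for the constant $1$. Introduce a new variable for each intermediate sum and product in \eqref{eq:first}, and express products through squares by $2xy=(x+y)^2-x^2-y^2$. This gives a system of homogeneous linear equations and equations $x^2=u_1x'$. Replace each equation of the last kind by
\[
x''=u_1+x',\qquad 2x^2+u_1^2+(x')^2-(x'')^2=0.
\]
The resulting system has the form $E^\circ(u)=0$ and does not depend on $M$. When $u_1=1$, it forces each new variable to be an integer polynomial in the old ones. So \eqref{eq:system} is equivalent to \eqref{eq:first} over every subring of $\Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Take $E^\circ$ from Lemma~\ref{lem:diophantine}, and apply Theorem~\ref{thm:sandwich} to the diagonal map
\[
E(u)=\bigl(u_1,u_2,u_3,u_4,E^\circ(u)\bigr).
\]
For each sufficiently large $g$ this gives $M$ and $A_0,U_1,\ldots,U_l$. Choose $\alpha,\beta$ for this $M$, and put
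\[
A=A_0U_1U_3^\alpha U_4^\beta,\qquad U=U_2.
\]
If $n\in K$, let $u$ be an integer solution of \eqref{eq:system}. By homogeneity, $E(Mu)=M(1,n,\alpha,\beta,0,\ldots,0)$, and so $AU^n\in\Psi(\AFT(S_g))$. Conversely, if $AU^n\in\Psi(\AFT(S_g))$, then $E(u)=M(1,n,\alpha,\beta,0,\ldots,0)$ for some $u\in M^{-1}\Z^k$. Then $u/M$ solves \eqref{eq:system} over $\Z[1/M]$, and so $n\in K$. The remaining assertions are part of Theorem~\ref{thm:sandwich}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undecidable}]
List the words in a finite generating set of $\Mod(S_g)$, keep those that represent algebraically finite classes \cite{BH}, and apply $\Psi$. This enumerates $\Psi(\AFT(S_g))$. Now take $K$ in Theorem~\ref{thm:universal} to be the halting set, and let $g_0$ be the resulting lower bound on the genus. For each fixed $g\geq g_0$, the computable map $n\mapsto AU^n$ is a many-one reduction of $K$ to $\Psi(\AFT(S_g))$.
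\end{proof}

\section{Minimal entropy and Morse--Smale diffeomorphisms}

\begin{proof}[Proof of Corollary~\ref{cor:dynamics}]
Part (1) follows from Theorem~\ref{thm:undecidable} and da Rocha's theorem \cite{Rocha}, which identifies the classes of Morse--Smale diffeomorphisms with $\AFT(S_g)$.

For (2), an algebraically finite class has a representative with a power that consists of linear twists in disjoint annuli. So $h_{\min}$ vanishes on $\Psi(\AFT(S_g))$. Any other class has a pseudo-Anosov first-return map on some subsurface, with return time $t\leq2g-2$ and stretch factor $\lambda$. Every homeomorphism in that class has entropy at least $t^{-1}\log\lambda$, because entropy bounds the growth rate on the fundamental group \cite[Expos\'e 10]{FLP}. Only finitely many types of subsurface occur, and on each of them the stretch factors are bounded away from $1$ \cite[Chapter 14]{FM}. Hence there is $c_g>0$ such that $h_{\min}\geq c_g$ outside $\Psi(\AFT(S_g))$. Computing $h_{\min}$ with error less than $c_g/3$ would decide membership in this set.

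For (3), a recursive bound would reduce membership to a finite search among words, each of which can be tested by \cite{BH}.
\end{proof}

\begin{remark}
The difficulty disappears if one may pass to powers. A matrix $A\in\Sp(2g,\Z)$ has a positive power in $\Psi(\AFT(S_g))$ if and only if $(A^N-I)^2=0$ for some $N\geq1$. Necessity was seen in Section~3. For sufficiency, put $\nu=A^N-I$. Its image is isotropic, so it lies in a saturated Lagrangian sublattice. In a basis $e_1,\ldots,e_g$ of this sublattice, $\nu(x)=\sum n_{ij}\langle x,e_i\rangle e_j$ for a symmetric integer matrix $(n_{ij})$. Applying the Euclidean algorithm row by row, we can choose the basis so that this matrix is tridiagonal. The classes $e_i$ and $e_i-e_{i+1}$ are represented by disjoint curves, and $A^N$ is induced by a product of powers of the twists about them.

In particular, every matrix $AU^n$ in Theorem~\ref{thm:universal} has a power that is induced by a Morse--Smale diffeomorphism. The set $K$ records those $n$ for which the first power suffices.
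\end{remark}

\end{document}
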